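\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{fact1}{Fact 1}
\newtheorem*{fact2}{Fact 2}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\fix}{\operatorname{Fix}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\chr}{\operatorname{chr}}
\newcommand{\ichr}{\operatorname{ichr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbf{F}}

\begin{document}

\title[Fixed point indices without train tracks]{Fixed point indices and attracting fixed words\\ without train tracks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55M20, 20E05, 20E36}
\keywords{Index, fixed point class, attracting fixed word, fixed subgroup, graph selfmap}

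\begin{abstract}
Zhang and Zhao used relative train tracks to prove that a fixed point class of a $\pi_1$-injective graph selfmap has index at most $1-\rk-a$, where $\rk$ is the rank of the associated fixed subgroup and $a$ counts the classes of attracting fixed words at infinity. In a sequel they showed that equality holds.

In this paper we give a short elementary proof of the equality, by computing the Euler characteristic of the Goldstein--Turner graph. The proof uses no train tracks, no induction on the graph and no bounded cancellation, and it treats empty and nonempty classes alike. It does not use injectivity either, so the formula holds for every selfmap of a connected finite graph.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}\label{sec:intro}

Nielsen theory sorts the fixed points of a selfmap $f$ of a compact polyhedron $X$ into \emph{fixed point classes}, and attaches to each class $\F$ an integer $\ind(\F)$, its \emph{index}, which is unchanged by homotopies of $f$ (see \cite{J}). A class $\F$, even an empty one, also determines an endomorphism $\phi$ of $\pi_1(X)$, up to conjugation by inner automorphisms. The \emph{rank} $\rk(\F)$ is the rank of the fixed subgroup
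$$\fix\phi:=\{u\in\pi_1(X)\mid \phi(u)=u\}.$$
When $X$ is a graph, the number $\chr(\F):=1-\rk(\F)$ is called the \emph{characteristic} of $\F$. Jiang, Wang and Zhang compared it with the index. The graph case of their theorem reads as follows.

\begin{thm}[Jiang--Wang--Zhang, \cite{JWZ}]\label{thm:JWZ}
For any selfmap $f$ of a connected finite graph $X$:

$\mathrm{(A)}$ each fixed point class satisfies $\ind(\F)\leq\chr(\F)$;

$\mathrm{(B)}$ unless $X$ is a tree, $\sum_{\F}\min\{0,\ \ind(\F)+\chr(\F)\}\geq 2\chi(X)$.
\end{thm}

Zhang and Zhao \cite{ZZ1} explained the gap in (A) by the dynamics of $\phi$ at infinity. Extending a notion studied for automorphisms by Gaboriau, Jaeger, Levitt and Lustig \cite{GJLL}, they considered the number $a(\F)=a(\phi)$ of equivalence classes of attracting fixed words of $\phi$ (Definition \ref{def:a}), and the \emph{improved characteristic}
$$\ichr(\F):=1-\rk(\F)-a(\F).$$

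\begin{thm}[Zhang--Zhao, {\cite[Theorem 1.2]{ZZ1}}]\label{thm:ZZ}
Each fixed point class $\F$ of a $\pi_1$-injective selfmap of a connected finite graph satisfies $\ind(\F)\leq\ichr(\F)$.
\end{thm}

Their proof replaces $f$ by a relative train track map of Bestvina and Handel \cite{BH}, and follows the three invariants from one stratum to the next. Empty classes require a separate argument. They conjectured that equality always holds \cite[Conjecture 1.4]{ZZ1}, and confirmed this in the sequel \cite{ZZ2}.

The purpose of this paper is to prove both results by one direct count. The definition of $a(\phi)$ makes sense for any endomorphism, and we prove the following.

\begin{thm}\label{thm:main}
Let $f$ be any selfmap of a connected finite graph, and let $\F$ be a fixed point class of $f$, possibly empty. Then $\rk(\F)$ and $a(\F)$ are finite, and
$$\ind(\F)=1-\rk(\F)-a(\F).$$
\end{thm}

Here is the idea. In the Cayley tree $T$ of $\pi_1(X)$, draw at each vertex $u\neq\phi(u)$ an arrow pointing towards $\phi(u)$. The arrows descend to the graph $Y=\fix\phi\backslash T$. Suppose that $r$ edges of $Y$ carry no arrow and $d$ edges carry two. For a suitable model of $f$, these edges hold fixed points of index $-1$ and $+1$ respectively, and $\ind(\F)=1+d-r$. If the $r$ edges without arrows are deleted, then $Y$ falls apart into $1+d+a(\F)$ trees and some components homotopy equivalent to a circle. Hence $1-\rk(\F)=\chi(Y)=\ind(\F)+a(\F)$.

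The applications given in \cite{ZZ1} follow as they do there, now for arbitrary endomorphisms. Write $i_c$ for conjugation by $c$, and $\phi^{\mathrm{ab}}$ for the abelianization of $\phi$.

\begin{cor}\label{cor:trace}
Let $\phi$ be an endomorphism of the free group $F_n$ of rank $n$. If $\tr(\phi^{\mathrm{ab}})<1$, then $\rk\fix(i_c\circ\phi)=a(i_c\circ\phi)=0$ for some $c\in F_n$. If $\tr(\phi^{\mathrm{ab}})>1$, then $\rk\fix(i_c\circ\phi)+a(i_c\circ\phi)>1$ for some $c\in F_n$.
\end{cor}

\begin{cor}\label{cor:bound}
For any selfmap of a connected finite graph $X$ other than a tree,
$$\sum_{\F}\max\{0,\ \rk(\F)+a(\F)/2-1\}\leq-\chi(X).$$
In particular, $\rk\fix\phi+a(\phi)/2\leq n$ for every endomorphism $\phi$ of $F_n$, $n\geq1$.
\end{cor}

As in \cite{ZZ1}, Corollary \ref{cor:bound} also depends on Theorem \ref{thm:JWZ}(B), which rests on train tracks and is not reproved here. The proof of Theorem \ref{thm:main} quotes only the textbook properties of the index listed in Section \ref{sec:facts}.

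The tools we use are old. The graph $Y$ and its arrows are due to Goldstein and Turner \cite{GT}, as is the device of deleting finitely many edges to see that $\fix\phi$ is finitely generated. For automorphisms, Cohen and Lustig \cite{CL} related this graph to attracting fixed words and to the rank of the fixed subgroup, and Lemma \ref{lem:escape} and the count in Section \ref{sec:proofs} are versions of these ideas. See \cite[Section 3]{BM} for an account of the graph, and \cite{S,CS} for finiteness results on infinite fixed words of injective endomorphisms. The model map in Section \ref{sec:rose} is the usual one for computing Nielsen numbers, as in Fadell--Husseini \cite{FH} and Wagner \cite{W}. What we add is the identification of the exceptional edges of $Y$ with the fixed points in one Nielsen class, which turns the count into the index formula, and a proof of Lemma \ref{lem:escape} that works for all endomorphisms.

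Section \ref{sec:words} locates the attracting fixed words in the graph $Y$, and Section \ref{sec:index} does the same for the index. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:proofs}. Section \ref{sec:examples} contains three examples.

%======================================================================
\section{Attracting fixed words and escaping trajectories}\label{sec:words}

In this section $F$ is a free group with a fixed finite basis, $\phi:F\to F$ is any endomorphism, and $H:=\fix\phi$.

\subsection{The number $a(\phi)$}

Elements of $F$ are regarded as reduced words. We write $|U|$ for the length of $U$, and $U\wedge V$ for the longest common prefix of two finite or infinite reduced words. The prefix of length $i$ of an infinite reduced word $W$ is denoted by $W_i$.

\begin{defn}\label{def:a}
An infinite reduced word $W$ is an \emph{attracting fixed word} of $\phi$ if
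\begin{equation}\label{eq:attracting}
\lim_{i\to\infty}\bigl(|W\wedge\phi(W_i)|-i\bigr)=+\infty.
\end{equation}
Two such words $W,W'$ are \emph{equivalent} if $W'=hW$ for some $h\in H$. The number of equivalence classes is denoted by $a(\phi)$.
\end{defn}

Condition \eqref{eq:attracting} forces $\phi(W_i)\to W$. So if $\phi$ is injective, then $W$ is automatically fixed by the extension of $\phi$ to the boundary of $F$, and Definition \ref{def:a} is exactly that of \cite[Section 2]{ZZ1}. Our argument applies to every basis, so it also shows that $a(\phi)$ is independent of the basis.

\subsection{The Goldstein--Turner graph}\label{sec:GT}

Let $T$ be the Cayley tree of $F$, and let $[u,v]$ denote the geodesic from $u$ to $v$. The group $F$ acts freely on $T$ from the left, so
$$Y:=H\backslash T$$
is a connected graph, usually infinite, with $\pi_1(Y)\cong H$. Its vertices are the cosets $Hu$, and we write $o$ for the vertex $H$. Rearranging the equation $\phi(vu^{-1})=vu^{-1}$ gives
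\begin{equation}\label{eq:coset}
Hu=Hv\quad\Longleftrightarrow\quad u^{-1}\phi(u)=v^{-1}\phi(v).
\end{equation}

For a vertex $u\notin H$ of $T$, the \emph{arrow} at $u$ is the first oriented edge of $[u,\phi(u)]$. Since $h[u,\phi(u)]=[hu,\phi(hu)]$ for $h\in H$, the arrows descend to $Y$. Thus no arrow starts at $o$, and exactly one starts at every other vertex of $Y$.

\begin{defn}\label{def:edges}
An edge of $T$ or $Y$ is \emph{repelling}, \emph{single} or \emph{double} according as none, one or both of its two orientations are arrows. Let $r$ and $d$ be the numbers of repelling and double edges of $Y$, respectively.
\end{defn}

The \emph{trajectory} of a vertex of $Y$ is the path that starts there and follows the arrows for as long as possible. Two trajectories \emph{merge} if they have a common vertex. They then agree from that vertex on, so merging is an equivalence relation. A trajectory \emph{escapes} if it visits infinitely many vertices. An escaping trajectory never returns to a vertex, since it would be periodic from then on.

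\subsection{Counting attracting fixed words}

\begin{lem}\label{lem:escape}
The number of merging classes of escaping trajectories in $Y$ is $a(\phi)$.
\end{lem}

\begin{proof}
We claim that an infinite reduced word $W$ is an attracting fixed word if and only if, for some $i_0$, the ray $W_{i_0},W_{i_0+1},\ldots$ in $T$ projects to an escaping trajectory. Put $U_i:=W_i^{-1}\phi(W_i)$. Observe that the edge from $W_i$ to $W_{i+1}$ is an arrow exactly when $\phi(W_i)$ begins with $W_{i+1}$.

If \eqref{eq:attracting} holds, this edge is therefore an arrow for all large $i$. Moreover
$$|U_i|\geq|\phi(W_i)|-i\geq|W\wedge\phi(W_i)|-i\longrightarrow\infty,$$
so by \eqref{eq:coset} the projected ray visits infinitely many vertices.

Conversely, suppose that the ray from $W_{i_0}$ projects to an escaping trajectory. For $j\geq i_0$ the word $\phi(W_j)$ begins with $W_j$, so it has length $j+|U_j|$. By \eqref{eq:coset} these $U_j$ are pairwise distinct, and hence $|U_j|\to\infty$. Let $M$ bound the lengths of the $\phi$-images of the basis elements. Given an integer $N\geq0$, take any $i\geq i_0$ so large that $|U_j|\geq N+M$ for all $j\geq i$. For such $j$ the word $\phi(W_j)$ has at least $i+N+M$ letters, and in passing to $\phi(W_{j+1})$ at most its last $M$ letters cancel. So all the words $\phi(W_j)$, $j\geq i$, have the same first $i+N$ letters. Taking $j=i+N$, we see that these letters spell $W_{i+N}$. Hence $|W\wedge\phi(W_i)|\geq i+N$. This proves \eqref{eq:attracting}, and the claim.

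The claim assigns to each attracting fixed word a merging class of escaping trajectories. Every class arises: an escaping trajectory lifts to a ray in $T$, and every ray eventually runs through the prefixes of an infinite reduced word. If $W'=hW$ with $h\in H$, then the rays of $W$ and $W'$ have subrays with the same projection, so they give the same class. Conversely, if the trajectories given by $W$ and $W'$ have a common vertex, then $W'_k=hW_i$ for some $h\in H$, where both rays follow the arrows from these vertices on. As $h$ preserves arrows, $W'_{k+j}=hW_{i+j}$ for all $j\geq0$, and so $W'=hW$.
\end{proof}

%======================================================================
\section{Indices of fixed point classes}\label{sec:index}

\subsection{Fixed point class}

Let $f$ be a selfmap of a connected finite graph $X$. Let $p:\tilde X\to X$ be the universal covering, and $F\cong\pi_1(X)$ its deck group. The fixed point classes of $f$ are labeled by the $F$-conjugacy classes of liftings $\tilde f:\tilde X\to\tilde X$. The class labeled by $\tilde f$ is the set $\F=p(\fix\tilde f)$, which may be empty. The lifting determines an endomorphism $\phi$ of $F$ by
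\begin{equation}\label{eq:equivariant}
\tilde f(uz)=\phi(u)\tilde f(z),\qquad u\in F,\ z\in\tilde X.
\end{equation}
By definition, $\rk(\F)=\rk\fix\phi$ and $a(\F)=a(\phi)$. Any map between $F$-spaces that obeys the rule \eqref{eq:equivariant} will be called \emph{$\phi$-equivariant}.

\subsection{Properties of the index}\label{sec:facts}

We need two standard facts; see \cite[Chapter I]{J}.

\begin{fact1}[Local indices]
The index of a finite fixed point class is the sum of the indices of its points. A fixed point near which the map is constant has index $1$. A fixed point inside an edge, near which the map is affine with slope $\lambda\neq1$, has index $\operatorname{sgn}(1-\lambda)$.
\end{fact1}

\begin{fact2}[Homotopy type invariance]
Let $f:X\to X$ and $g:X'\to X'$ be selfmaps of connected finite graphs, let $\eta:X\to X'$ be a homotopy equivalence, and let $\tilde f,\tilde g,\tilde\eta$ be liftings to the universal coverings. If a homotopy $\eta\circ f\simeq g\circ\eta$ lifts to a homotopy $\tilde\eta\circ\tilde f\simeq\tilde g\circ\tilde\eta$, then the classes labeled by $\tilde f$ and $\tilde g$ have the same index.
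\end{fact2}

\subsection{A model on the rose}\label{sec:rose}

Fix $\F$, $\tilde f$ and $\phi$ as above. Choose a basis of $F$, and let $H,T,Y,r,d$ be as in Section \ref{sec:words}.

\begin{lem}\label{lem:index}
The numbers $r$ and $d$ are finite, and $\ind(\F)=1+d-r$.
\end{lem}

\begin{proof}
Define $\tilde g:T\to T$ on each edge $[u,v]$ by sending the first third to $\phi(u)$, the last third to $\phi(v)$, and the middle third at constant speed along $[\phi(u),\phi(v)]$. This map is $\phi$-equivariant, so it covers a selfmap $g$ of the rose $R:=F\backslash T$. Each petal of $R$ is a finite union of intervals on which $g$ is either constant or an affine expansion onto a petal. Hence $\fix g$ is finite.

Let $\F'$ be the class of $g$ labeled by $\tilde g$. Since $X$ and $R$ are graphs with the same deck group $F$, there is a homotopy equivalence $\eta:X\to R$ with a lifting $\tilde\eta:\tilde X\to T$ that commutes with $F$. The maps $\tilde\eta\circ\tilde f$ and $\tilde g\circ\tilde\eta$ are both $\phi$-equivariant. So is the constant speed homotopy between them along geodesics of $T$, which therefore covers a homotopy $\eta\circ f\simeq g\circ\eta$. By Fact 2, $\ind(\F)=\ind(\F')$.

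If $z\in\fix\tilde g$ and $u\in F$, then $\tilde g(uz)=\phi(u)z$, and this equals $uz$ exactly when $u\in H$. So the points of $\F'$ correspond bijectively to the points of $H\backslash\fix\tilde g\subset Y$. The only vertex among these is $o$. It contributes index $1$, because $g$ is constant near the vertex of $R$.

Now let $e=[u,v]$ be an edge of $T$. Removing its interior leaves two subtrees $T_u\ni u$ and $T_v\ni v$. There is an arrow from $u$ along $e$ if and only if $\phi(u)\in T_v$, and one from $v$ along $e$ if and only if $\phi(v)\in T_u$. This gives three cases.
\begin{itemize}
\item If $e$ is single, then $\phi(u)$ and $\phi(v)$ lie in the same subtree. So $\tilde g(e)$ misses the interior of $e$, and there is no fixed point inside $e$.
\item If $e$ is repelling, then $[\phi(u),\phi(v)]$ crosses $e$ once, from $u$ to $v$. So there is exactly one fixed point inside $e$, with slope at least $3$ and index $-1$.
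\item If $e$ is double, then $[\phi(u),\phi(v)]$ crosses $e$ once, from $v$ to $u$. So there is exactly one fixed point inside $e$, with slope at most $-3$ and index $+1$.
\end{itemize}
Thus the finite set $\F'$ has $1+d+r$ points, and its index is $1+d-r$ by Fact 1.
\end{proof}

%======================================================================
\section{Proofs of the theorem and corollaries}\label{sec:proofs}

For a possibly infinite graph with finite Betti numbers, we write $\chi=b_0-b_1$. Attaching an edge lowers $\chi$ by one, since it either joins two components or raises $b_1$ by one.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Keep the notation of Section \ref{sec:rose}, and let $Y_0$ be obtained from $Y$ by deleting the interiors of the $r$ repelling edges. Trajectories stay in $Y_0$, and the endpoints of any edge of $Y_0$ have merging trajectories. So two vertices lie in the same component of $Y_0$ if and only if their trajectories merge.

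A trajectory stops, escapes or becomes periodic. More precisely, it does exactly one of the following:
\begin{enumerate}
\item[(i)] it stops at $o$;
\item[(ii)] it escapes;
\item[(iii)] it eventually goes back and forth along a double edge;
\item[(iv)] it eventually goes round an embedded circle (possibly a loop edge).
\end{enumerate}
All trajectories in one component have the same type, with the same edge in (iii) and the same circle in (iv). There is one component of type (i). By Lemma \ref{lem:escape} there are $a(\phi)$ of type (ii). There are $d$ of type (iii), one for each double edge. Since $Y$ is connected, $Y_0$ has at most $r+1$ components, and in particular $a(\phi)$ is finite.

Let $C$ be any embedded circle in $Y_0$. It has as many edges as vertices. Each of its edges carries at least one arrow, and at most one arrow starts at each of its vertices. Hence every vertex of $C$ has an arrow lying on $C$, and no edge of $C$ is double. In other words the arrows run round $C$, so $C$ is the circle in (iv) for its component. It follows that the components of types (i), (ii) and (iii) are trees, while a component of type (iv) contains exactly one embedded circle and has $\chi=0$. Therefore
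$$\chi(Y_0)=1+a(\phi)+d.$$
Now put the $r$ repelling edges back. We find that $H\cong\pi_1(Y)$ has finite rank and, by Lemma \ref{lem:index},
\[
1-\rk(\F)=\chi(Y)=1+a(\phi)+d-r=a(\F)+\ind(\F).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:trace}}]
Let $g$ be the selfmap of the rose built from $\phi$ in the proof of Lemma \ref{lem:index}. Its liftings are the maps $c\circ\tilde g$ with $c\in F_n$, and they induce the endomorphisms $i_c\circ\phi$. By the Lefschetz--Hopf theorem, the indices of the classes of $g$ add up to $1-\tr(\phi^{\mathrm{ab}})$. So some class has positive index if the trace is less than $1$, and some class has negative index if the trace is greater than $1$. Apply Theorem \ref{thm:main} to that class.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:bound}}]
Theorem \ref{thm:main} gives
$$\ind(\F)+\chr(\F)=-2\bigl(\rk(\F)+a(\F)/2-1\bigr),$$
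which turns Theorem \ref{thm:JWZ}(B) into the first inequality. For the second, apply the first to the map $g$ above and keep only the term labeled by $\tilde g$.
\end{proof}

%======================================================================
\section{Examples}\label{sec:examples}

We begin with the circle.

\begin{exam}
Let $F=\langle x\rangle$ and $\phi(x)=x^k$, so that $T$ is a line. If $k\leq0$, then $Y=T$, all edges are single and all arrows point to $o$. The index is $1$, and $\rk\fix\phi=a(\phi)=0$. If $k=1$, then $Y$ is one repelling loop. The index is $0$, the rank is $1$ and $a(\phi)=0$. If $k\geq2$, then $Y=T$, the two edges at $o$ are repelling, and all arrows point away from $o$. The index is $-1$, the rank is $0$ and $a(\phi)=2$.
\end{exam}

The next endomorphism belongs to the empty class considered in \cite[Section 6]{ZZ1}.

\begin{exam}
Let $F=\langle x,y\rangle$, $\phi(x)=xyx^{-1}$ and $\phi(y)=x^{-1}$. Apart from the vertex, the model map $g$ has two fixed points, coming from the first and last letters of $\phi(x)$. The first corresponds to the repelling edge $[1,x]$. The second is not in the class of the vertex: this would require $\phi(ux)=u$ for some $u$, whereas $\phi$ preserves the parity of word length. So $r=1$, $d=0$ and the index is $0$. Starting from $x$, the arrows of $T$ lead through
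$$x,\quad xy,\quad xyx^{-1},\quad xyx^{-1}y^{-1}\in\fix\phi.$$
Both ends of the repelling edge thus lie in the component of $o$, and $Y_0$ is a single tree. Hence $a(\phi)=0$ and $\fix\phi=\langle xyx^{-1}y^{-1}\rangle$.
\end{exam}

Our last endomorphism is not injective.

\begin{exam}
Let $F=\langle x,y\rangle$ and $\phi(x)=\phi(y)=xy$. Since $\phi$ squares every element of its image $\langle xy\rangle$, the fixed subgroup is trivial and $Y=T$. The edges $[1,x]$ and $[1,y^{-1}]$ are repelling, and they account for both fixed points of $g$ other than the vertex. So the index is $-1$ and $a(\phi)=2$. The attracting fixed words are $xyxy\cdots$ and $y^{-1}x^{-1}y^{-1}x^{-1}\cdots$.
\end{exam}

%======================================================================
\end{document}
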